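# Exact supergap and lowest excitation for fermions in a spherical trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superpairing of weakly attractive fermions in an open shell of a three-dimensional harmonic trap is treated with the full contact interaction and without a mean-field approximation. A weak radial potential that cancels the Hartree splitting makes seniority exact. For all large shells and every filling we then prove that the odd-even gap equals a one-particle energy, asymptotically $15/16$ of the supergap $G$. The lowest excitation of an even system is a quadrupole mode between $1.05G$ and $1.22G$, well below the pair-breaking energy. In every shell the odd-even gap exceeds $0.53G$. The pair condensate survives a residual splitting of a fixed small fraction of $G$, however many atoms are trapped.

---

Shell structure and pairing can now be observed in traps holding a definite number of fermionic atoms [1]. For a spherical trap, Heiselberg and Mottelson [2] predicted that all orbitals of the open oscillator shell $n$ pair together, with the supergap

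$$G=\frac{32\sqrt{2n}}{15\pi^2}\,|a_s| . \tag{1}$$

Here $a_s<0$ is the scattering length and $\hbar=m=\omega=1$. They obtained $G$ from a trial state for one pair and from the gap equation, and adopted the seniority scheme for many pairs. The Hartree splitting of the shell confined the effect to about $10^3$ atoms.

Bruun and Heiselberg [3] solved the Bogoliubov–de Gennes equations at half filling with the Hartree field omitted, and found quasiparticle energies starting at $15G/16$. Heiselberg [4] found a monopole excitation of a pair near $4G/3$, and anharmonic traps were studied in [5]. These mean-field and two-particle calculations do not control states with many broken pairs, so they do not establish the gap of the many-body Hamiltonian. The purpose of this paper is to control all such states. The value found in [3] turns out to be exact for large shells at every filling, whereas the lowest even excitation lies below that of [4] and has a different symmetry.

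We consider two spin states with contact attraction $g=4\pi|a_s|$, and allow an additional radial potential $U(r)$ of order $g$. Throughout we work to first order in $g$, the very dilute limit of [2]. The lower shells are then full, and $N$ atoms occupy shell $n\ge1$, which has $d=(n+1)(n+2)/2$ real orbitals $\psi_i$. Put

$$p(x,y)=\sum_i\psi_i(x)\psi_i(y),\qquad p_n(x)=p(x,x),\qquad (A_x)_{ij}=\psi_i(x)\psi_j(x),$$

so that $A_x^2=p_n(x)A_x$. Let $a_i$ and $b_i$ annihilate up and down atoms. For a $d\times d$ matrix $T$ write

$$\hat N(T)=\sum T_{ij}(a_i^\dagger a_j+b_i^\dagger b_j),\qquad \hat M(T)=\sum T_{ij}(a_i^\dagger a_j-b_i^\dagger b_j).$$

Matrices carry the trace inner product, with norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$.

The atoms in the shell feel the potential $U-g\sum_{k<n}p_k$ and the interaction $-\hat V=-g\int\rho_\uparrow\rho_\downarrow$. Apart from a constant and a term linear in $N$, their Hamiltonian is

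$$H=H_0+\hat N(\epsilon),\qquad H_0=\hat N(D)-\hat V=\frac g2\int \hat M(A_x)^2\,d^3x , \tag{2}$$

where $D=\frac g2\int p_nA_x\,d^3x$. The splitting $\epsilon$ is the traceless part of $\int(U-U_*)A_x\,d^3x$, with

$$U_*=g\Big(\sum_{k<n}p_k+\tfrac12p_n\Big). \tag{3}$$

The potential $U_*$ cancels the Hartree field at half filling. Thus $H_0$ is the many-body form of the degenerate-shell model of [2,3], and it is realized by $U=U_*$. We study $H_0$ first and restore $\epsilon$ at the end.

The pair operator $\eta_+=\sum_ia_i^\dagger b_i^\dagger$ commutes with $\hat M(T)$ for symmetric $T$. Hence $H_0$ conserves quasispin [6] as well as spin. Its spectrum is the union of its spectra on the $v$-particle states annihilated by $\eta_-=\eta_+^\dagger$. Here the seniority $v$ has the parity of $N$, and $v\le\min(N,2d-N)$. In particular, for even $N$ the state $\eta_+^{N/2}|0\rangle$ is a ground state, of energy zero. This mechanism, and the exact excited states with $v=1,2$, are known for flat bands [7,8].

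The ground state is unique. To see this, regard a zero mode as a map from the down Fock space to the up Fock space. By Eq. (2) it commutes with the second quantization of each $A_x$. These matrices generate the Lie algebra $gl(d)$ [9], so Schur's lemma applies.

Let $E(N)$ be the ground-state energy, and for odd $N$ define the odd-even gap

$$\Delta(N)=E(N)-\tfrac12[E(N-1)+E(N+1)].$$

Let $\Delta_l$ be the eigenvalue of $D$ for angular momentum $l$, and let $\gamma_n$ be the lowest energy with $v=2$. Our main result is that there is an $n_0$ such that, for all $n\ge n_0$ and all fillings,

$$H_0\ge0.12\,G\,v,\qquad\text{and}\qquad H_0\ge1.29\,G\ \text{ if } v\ge3 . \tag{4}$$

Together with the one- and two-particle spectra, this gives for every odd $N$

$$\Delta(N)=\min_l\Delta_l=\Big(\frac{15}{16}+o(1)\Big)G . \tag{5}$$

For every even $N$ with $0<N<2d$, the first excited level is a single spin-singlet $L=2$ multiplet. Its energy is exactly $\gamma_n$, and

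$$1.05\,G<\gamma_n\le\Big(\frac{128}{105}+o(1)\Big)G . \tag{6}$$

All limits refer to $n\to\infty$. It is convenient to use the energy unit

$$u=\frac{g\sqrt{2(n+1)}}{2\pi^2},\qquad \frac Gu\to\frac{16}{15\pi}.$$

We begin with the one-particle spectrum. Placing $x$ on a coordinate axis gives

$$p_n(x)=\frac1\pi\sum_{m\ \rm even}h_{n-m}(r)^2 , \tag{7}$$

where $h_j$ are the normalized Hermite functions and $0\le m\le n$. It follows [10] that $gp_n/u$ is uniformly bounded and tends to $(1-t)_+^{1/2}$, locally uniformly for $t=r^2/2n\neq0,1$.

At fixed $l$ the matrix of $r^2$ is tridiagonal in the node number $\nu$. Its entries are $2\nu+l+\frac32$ on the diagonal and $[(\nu+1)(\nu+l+\frac32)]^{1/2}$ next to it. So when $l/n\to\lambda$, all moments of $t$ tend to those of $t=\frac12(1+\sqrt{1-\lambda^2}\cos\theta)$ with $\theta$ uniform. This distribution has no atom at $0$ or $1$. Therefore, uniformly in $l$,

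$$\frac{2\Delta_l}{u}\to\int_0^\pi\frac{d\theta}{\pi}\sqrt{1-t}. \tag{8}$$

By concavity the right side increases from $2/\pi$ at $\lambda=0$ to $1/\sqrt2$ at $\lambda=1$. These end values agree with [3], and the first corresponds to $\Delta_l=15G/16$.

Averaged over the shell, with weight $2\lambda\,d\lambda$, the variable $t$ has density $(8/\pi)\sqrt{t(1-t)}$. The mean of $\lambda^2$ at fixed $t$ is $\frac83t(1-t)$. Hence

$$\big\langle\sqrt{1-t}\big\rangle=\frac{32}{15\pi},\qquad \frac{\langle(4-3\lambda^2)\sqrt{1-t}\rangle}{\langle4-3\lambda^2\rangle}=\frac{3328}{1575\pi}. \tag{9}$$

On two-particle states $\sum T_{ij}a_i^\dagger b_j^\dagger|0\rangle$, the Hamiltonian $H_0$ acts as

$$\mathcal LT=\frac g2\int[A_x,[A_x,T]]\,d^3x=DT+TD-V(T),\qquad V(T)=g\int A_x\,{\rm tr}(A_xT)\,d^3x . \tag{10}$$

Seniority two means ${\rm tr}\,T=0$. Spin triplets have antisymmetric $T$, for which $V(T)=0$. From now on $V$ is regarded as a positive operator on real symmetric matrices.

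We resolve $V$ into $SU(3)$ multipoles. The matrices on the shell decompose into the representations $(k,k)$, $k=0,\dots,n$, of dimension $\kappa^3$, where $\kappa=k+1$. Let $N_e$ count the quanta along the unit vector $e$. Its eigenvalue $j$ has multiplicity $w_j=n+1-j$. Let $q_k$ be the orthonormal polynomials for the weights $w_j$, and put $Z_{k,e}=q_k(N_e)$.

Polynomials in $N_e$ of degree at most $k$ lie in the multipoles up to $k$. Each multipole contains just one direction invariant under the $U(2)$ that commutes with $N_e$. So $Z_{k,e}$ is the invariant unit vector of $(k,k)$, and the overlaps are given by the zonal spherical function of $SU(3)/U(2)$ [11]:

$$\langle Z_{k,e},Z_{k,e'}\rangle=\kappa^{-1}P_k^{(1,0)}\big(2(e\cdot e')^2-1\big). \tag{11}$$

Within the shell, a plane wave with wave vector $\sqrt{2s}\,e$ acts as ${\rm e}^{-s/2}L_{N_e}(s)$, where $L_j$ is the Laguerre polynomial. Parseval's formula therefore gives

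$$\langle T,V(T)\rangle=\frac{\sqrt2\,g}{2\pi^2}\int\frac{d^2e}{4\pi}\int_0^\infty\!\sqrt s\,\Big[\sum_k\langle Z_{k,e},T\rangle\,(Rq_k)(s)\Big]^2{\rm e}^{-s}ds . \tag{12}$$

Here $Rf=\sum_jw_jf_jL_j$ maps $\ell^2(w)$ into $L^2({\rm e}^{-s}ds)$. Clearly $R^\dagger R=w\le n+1$. The Laguerre recurrence gives

$$(R^\dagger sRf)_j=(2j+1)w_jf_j-(j+1)w_{j+1}f_{j+1}-jw_{j-1}f_{j-1}.$$

This self-adjoint operator sends $j^k$ to $\kappa^2j^k$ plus lower powers. Its eigenvectors are thus the $q_k$, with eigenvalues $\kappa^2$. Now $(R^\dagger\sqrt sR)^2\le(n+1)R^\dagger sR$, and the square root is operator monotone. Consequently

$$\langle q_k,R^\dagger\sqrt sR\,q_{k'}\rangle=\sqrt{(n+1)\kappa\kappa'}\;F_{kk'},\qquad 0\le F\le1 .$$

Next expand $Z_{k,e}$ in spherical harmonics of $e$. By Eq. (11) and the Funk–Hecke formula, the coefficients are $(B_{kL}/\kappa)^{1/2}Z_{kLM}$, with orthonormal $Z_{kLM}$, even $L\le2k$, and

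$$B_{kL}=\int_0^1P_k^{(1,0)}(2z^2-1)P_L(z)\,dz .$$

The operator $V$ vanishes on the orthogonal complement of these vectors. For given $L,M$ its matrix is

$$V_{kk'}=u\sqrt{B_{kL}B_{k'L}}\;F_{kk'},\qquad\text{so that}\quad V\le u\,{\rm diag}(B_{kL}). \tag{13}$$

Write $c_m=4^{-m}\binom{2m}m$ and $S_m=(2m+1)c_m$. Then [12]

$$B_{k,2m}=\frac1\kappa\sum_{i=m}^k(-1)^{i-m}\,\frac{(2i+1)c_mc_{i-m}}{S_{i+m}} . \tag{14}$$

With $y=2i+2$ and $L=2m$, the ratio of the moduli of successive terms is

$$\frac{y+1}{y-1}\cdot\frac{y^2-y-L(L+1)}{y^2+y-L(L+1)}\le1 .$$

The alternating sum is thus bounded by its first term:

$$0\le B_{k,2m}\le\frac{S_m}{\kappa S_{2m}}\le\frac1\kappa . \tag{15}$$

Multipole $k$ contributes at most $\kappa(2k+1)$ vectors. Hence, for every shell,

$$V\le u,\qquad {\rm Tr}\,(V/u)^{7/2}\le C . \tag{16}$$

Here and below $C$ denotes an absolute constant.

For fixed $k,k'$ the matrix $F$ has the limit [13]

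$$|F_{kk'}|\to\frac{32\,\kappa\kappa'}{\pi\,[4(\kappa+\kappa')^2-1]\;|4(k-k')^2-1|}. \tag{17}$$

For $k\ne k'$ this is at most $(2/\pi)/[4(k-k')^2-1]$.

On traceless matrices, $k\ge1$, Eqs. (14) and (15) show that only three of the $B_{kL}$ exceed $1/5$. They are $B_{2,0}=1/3$, $B_{1,2}=2/5$ and $B_{2,4}=16/63$. In each of these three sectors we separate the exceptional vector $k$ from the remaining block of $V/u$, whose norm is at most $1/5$. If $\alpha$ is the exceptional diagonal element and $\beta^2=B_{kL}\sum_{k'\ne0,k}B_{k'L}F_{kk'}^2$, then

$$V/u\le\tfrac12\big(\alpha+\tfrac15\big)+\Big[\tfrac14\big(\alpha-\tfrac15\big)^2+\beta^2\Big]^{1/2}.$$

The terms $k'\ge K$ contribute at most $1/K$ to $\beta^2$, so Eq. (17) may be inserted termwise. We use $B_{2,2}=8/105$, $B_{3,4}=16/231$, $B_{k'0}=0$ for odd $k'$, and $B_{k'L}\le1/5$ otherwise. For large $n$ this gives:

| $L$ | $\lim\alpha$ | bound on $\beta^2$ | bound on $V/u$ |
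|---|---|---|---|
| 0 | $96/(143\pi)$ | 0.00013 | 0.221 |
| 2 | $256/(315\pi)$ | 0.00157 | 0.279 |
| 4 | $512/(1001\pi)$ | 0.00092 | 0.218 |

Since $\min_l 2\Delta_l/u\to2/\pi=0.6366\ldots$, all $v=2$ states have energy above $0.357u>1.05G$. All except one $L=2$ singlet multiplet have energy above $0.415u$.

For an upper bound take the quadrupole generator $Q=3N_z-n$, which is proportional to $Z_{1,2,0}$. The rotational average of $Q^2$ is $[4n(n+3)-3l(l+1)]/5$ [14]. Equation (9) and the table give

$$\frac{\langle Q,\mathcal LQ\rangle}{u\|Q\|_2^2}\to\frac{3328}{1575\pi}-\frac{256}{315\pi}=\frac{2048}{1575\pi}=0.4139\ldots$$

This corresponds to the energy $128G/105$, and it is below $0.415u$. So the lowest $v=2$ level is the quadrupole multiplet, and it obeys Eq. (6).

We now come to many unpaired atoms, where the errors must be small compared with $v$ throughout the range $1\le v\le d$. In this part we set $u=1$. By symmetry it suffices to take a normalized $v$-particle state $\Psi$ annihilated by $\eta_-$ and by the spin-raising operator. Then $N_\downarrow\le v/2$.

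Write $\hat V=\sum_ia_i^\dagger\tau_i$, where $\tau_i=g\int\psi_i(x)a(x)\rho_\downarrow(x)\,d^3x$ and $a(x)=\sum_j\psi_j(x)a_j$. The Schwarz inequality gives

$$\langle\hat V\rangle^2\le N_\uparrow\sum_i\langle\{\tau_i^\dagger,\tau_i\}\rangle .$$

Completing to an anticommutator removes the three-body terms. We borrow this device from [15,16]. The general bounds proved there are not enough here, because they involve either $d$ in place of $v$ or the full Hilbert–Schmidt norm of the interaction.

Introduce the density, pair and spin operators

$$X_\mu(T)=\sum_{ij}T_{ij}\phi_i^\mu b_j,\qquad(\phi^1,\phi^2,\phi^3)=(b^\dagger,a,a^\dagger).$$

Using $[\rho_\downarrow(x),\rho_\downarrow(y)]=p(x,y)\,[b^\dagger(x)b(y)-b^\dagger(y)b(x)]$, one finds

$$\sum_i\{\tau_i^\dagger,\tau_i\}=g^2\!\iint\Big[p(x,y)^2\sum_\mu X_\mu(A_x)^\dagger X_\mu(A_y)-p(x,y)^3\,b^\dagger(x)b(y)\Big].$$

The kernel $p^3$ is positive semidefinite, so the last term may be dropped. Define a positive operator $Y$ on real symmetric matrices by $\langle T,YT\rangle=\sum_\mu\|X_\mu(T)\Psi\|^2$. Since $p(x,y)^2=\langle A_x,A_y\rangle$, we obtain

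$$\langle\hat V\rangle^2\le N_\uparrow\,{\rm Tr}(V^2Y). \tag{18}$$

Fix $K$ and let $\Pi$ project on the multipoles $k<K$. We estimate the low and the high multipoles separately.

For the low multipoles, let $T_\alpha$ be an orthonormal basis of the range of $\Pi$. By Schur's lemma, the sum of $TT^\dagger$ over an orthonormal basis of $(k,k)$ is $\kappa^3/d$ times the identity. Hence $\|T_\alpha\|\le\delta\equiv K^2/\sqrt d$.

With the combined index $P=(\mu,\alpha)$, write $X_P=\sum_j\xi_{Pj}b_j$, where $\xi_{Pj}=\sum_i(T_\alpha)_{ij}\phi_i^\mu$. Then $\sum_j\{\xi_{Pj},\xi_{P'j}^\dagger\}=\delta_{PP'}$. Apply the Schwarz inequality once more, now to

$${\rm Tr}(\Pi Y)=\sum_j\Big\langle b_j^\dagger\sum_P\xi_{Pj}^\dagger X_P\Big\rangle .$$

The result is

$$[{\rm Tr}(\Pi Y)]^2\le N_\downarrow\Big[{\rm Tr}(\Pi Y)-\sum_{PP'}\langle X_P^\dagger O_{P'P}X_{P'}\rangle\Big],\qquad O_{P'P}=\sum_j\xi_{P'j}^\dagger\xi_{Pj}.$$

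The reordered sum $\sum X_{P'}O_{P'P}X_P^\dagger$ is a sum of squares. Term by term, the cost of reordering is

$$X_P^\dagger OX_{P'}-X_{P'}OX_P^\dagger=O[X_P^\dagger,X_{P'}]+[X_P^\dagger,O]X_{P'}+[O,X_{P'}]X_P^\dagger . \tag{19}$$

Each factor on the right is a constant plus normal-ordered bilinears. On states of at most $v+4$ particles, a bilinear with coefficient matrix $T$ has norm at most $C\sqrt v\|T\|_2$.

In $O$ and $[X_P^\dagger,X_{P'}]$ the coefficient matrices are products of two $T_\alpha$, so their norms $\|\cdot\|_2$ are at most $\delta$. The constant in $O$ vanishes unless $P=P'$ and $\mu\ne2$. The constant in $[X_P^\dagger,X_{P'}]$ vanishes unless $P=P'$ and $\mu=2$. These constants therefore never multiply each other. The commutators with $O$ involve products of three $T_\alpha$, whose norms $\|\cdot\|_2$ and traces are at most $\delta$.

Thus Eq. (19) is bounded by $C\delta v$. There are at most $9K^8$ such terms, and so

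$${\rm Tr}(\Pi Y)\le N_\downarrow+CK^8\delta\,v . \tag{20}$$

The coefficient of $N_\downarrow$ is one for the three channels taken together, which is what makes the gap survive.

For the high multipoles put $W=\Pi^\perp V^2\Pi^\perp$. Equations (13) and (15) give $\Pi^\perp V\Pi^\perp\le1/K$, and hence $\|V\Pi^\perp\|^2\le1/K$. With Eq. (16),

$$\|W\|_2^2\le\|V\Pi^\perp\|^{1/2}\,{\rm Tr}\,V^{7/2}\le CK^{-1/4}.$$

Let $\mathcal J$ be the positive linear map with $\mathcal J(|T\rangle\langle T|)=T^2$. Normal ordering turns ${\rm Tr}(WY)$ into the one-body term $2\langle b^\dagger\mathcal J(W)b\rangle$ and three two-body terms, each with a kernel of norm $\|W\|_2$. Christiansen [15] proved that the two-body density matrix of any $v$-fermion state, normalized to trace $v(v-1)$, has Hilbert–Schmidt norm at most $\sqrt5\,v$. The two-body terms are therefore at most $CK^{-1/8}v$.

For the one-body term we use

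$$W\le2V^2+2\Pi\le2V\Pi V+2V/K+2\Pi .$$

Here $\mathcal J(V)=V(1)=2D\le1$ for large $n$. Moreover $V$ maps positive matrices to positive matrices, so $\|V(T_\alpha)\|\le\delta$. It follows that $\mathcal J(W)\le2/K+4K^4\delta^2$, and

$${\rm Tr}(WY)\le C\big(K^{-1/8}+K^4\delta^2\big)v . \tag{21}$$

To combine these bounds, let $T_0=1/\sqrt d$ be the normalized identity. Then $V(T_0)=2D/\sqrt d$. Its component along $T_0$ is the mean of $2\Delta_l$, which is below $0.6791$ for large $n$ by Eq. (9). The norm of its traceless part is the standard deviation of $2\Delta_l$. This is at most half the range, and so below $0.0353$ by Eq. (8). On traceless matrices $V\le0.279$ by the table.

The diagonal blocks of $V^2$ are thus at most $0.4625$ and $0.0797$, and its off-diagonal block has norm at most $0.0339$. Therefore

$$V^2\le0.114+0.383\,|T_0\rangle\langle T_0| .$$

By the choice of $\Psi$, $\langle T_0,YT_0\rangle=N_\downarrow^2/d$.

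Now insert $V^2\le(1+\zeta)\Pi V^2\Pi+(1+\zeta^{-1})W$ into Eq. (18), and use Eqs. (20) and (21). Choose first $\zeta$ small, then $K$ large, then $n$ large. Since $N_\uparrow N_\downarrow\le v^2/4$, we find, with $u$ restored,

$$\langle H_0\rangle\ge\frac{uv}2\left[\frac2\pi-\sqrt{0.114+0.192\,\frac vd}-o(1)\right], \tag{22}$$

uniformly in $v$ and $\Psi$.

For large $n$ the right side exceeds $0.12Gv$ for all $v\le d$, and it exceeds $0.43Gv$ for $v\le10$. This proves Eq. (4). Every state with $v\ge3$ consequently lies above $\gamma_n$ and above all the $\Delta_l$. Equation (5) and the statement about the first excited level follow.

Small shells are covered by a separate argument, which gives an explicit bound for every $n\ge1$. It rests on the fact that $\hat M(A_x)$ has only the eigenvalues $0$ and $\pm p_n(x)$. For any functions with $f_-\le f\le p_n$, checking the three cases gives

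$$\hat M(A_x)^2\ge f(x)\hat M(A_x)-\tfrac14f_-(x)^2 . \tag{23}$$

If $\int fA_x\,d^3x$ is a multiple of the identity, the linear term integrates to a multiple of $N_\uparrow-N_\downarrow$.

To construct such an $f$, put $f_m=\sum_{k\le m}c_{m-k}p_k$ and $f_{-1}=0$. The Fourier transforms of $p_k$ and $f_m$ are ${\rm e}^{-s/2}L_k^{(2)}(s)$ and ${\rm e}^{-s/2}L_m^{(5/2)}(s)$. Expansion in the polynomials $L_i^{(1/2)}$ gives, for $j\le m+1$,

$$\int_0^\infty\sqrt s\,L_m^{(5/2)}L_j\,{\rm e}^{-s}ds=\frac{\sqrt\pi}2\Big(m+1-\frac{3j}2\Big).$$

The average of $N_e$ over directions is $n/3$. Parseval's formula, used as in Eq. (12), then yields

$$\int f_mA_x\,d^3x=(2\pi)^{-3/2}\Big(m+1-\frac n2\Big),\qquad m=n-1,\ n .$$

We choose

$$f=\alpha_n(f_n+f_{n-1})+\frac{f_n-f_{n-1}}{\sqrt2},\qquad f_-=\frac{f_n-2f_{n-1}+f_{n-2}}{2\sqrt2},\qquad \alpha_m=\frac{1-c_m/\sqrt2}{2S_m}.$$

Equation (7) and $\sum c_mz^m=(1-z)^{-1/2}$ give

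$$f=\frac1\pi\sum_{m=0}^n\Big[\alpha_nS_m+\frac{r_m}{\sqrt2}+\frac{(-1)^m}2\Big]h_{n-m}^2,\qquad r_m=c_{m+1}-c_{m+2}+\cdots .$$

So $f\le p_n$ holds if $\alpha_nS_m+r_m/\sqrt2\le1/2$ for all $m\le n$. For $m\ge1$ this follows from two facts. Convexity of the $c_m$ gives $r_m\le c_m/2$, and $\alpha_m$ decreases, because

$$(2m+1)(2m+3)(\alpha_m-\alpha_{m+1})=\frac1{2c_m}-\frac1{\sqrt2}>0 .$$

For $m=0$ it follows from $r_0=1-1/\sqrt2$ and $\alpha_1<0.22$.

The inequality $f\ge f_-$ holds because $f_n-f_{n-2}=\pi^{-1}\sum_m c_mh_{n-m}^2\ge0$. Finally, $f_-$ has Fourier transform ${\rm e}^{-s/2}L_n^{(1/2)}/(2\sqrt2)$, so $\int f_-^2=(2\pi)^{-3/2}S_n/8$.

For odd $N$ we may take $N_\uparrow-N_\downarrow\ge1$. Integrating Eq. (23) then gives, for every shell and every odd $N$,

$$\min_l\Delta_l\ \ge\ \Delta(N)\ \ge\ \Delta_-\equiv\frac{|a_s|}{\sqrt{2\pi}}\left[\frac{n+1}{2S_n}+\frac{\sqrt2}3-\frac{S_n}{32}\right]>0.53\,G . \tag{24}$$

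The last step uses $S_n\le2\sqrt{(n+1)/\pi}$.

We next restore the splitting, allowing any $U$, including the uncorrected trap $U=0$. Since the two-particle ground state is unique, $\mathcal L$ is invertible on traceless matrices. Define

$$\chi=\langle\epsilon,\mathcal L^{-1}\epsilon\rangle\le\frac{d\sigma^2}{\gamma_n},\qquad \sigma^2=\frac{{\rm tr}\,\epsilon^2}{d}.$$

The matrix $C_x=[A_x,\mathcal L^{-1}\epsilon]$ is real antisymmetric of rank at most two, so $\|\hat M(C_x)\|^2\le2\|C_x\|_2^2$. Expand the positive operator $\hat M(\vartheta A_x+C_x)^\dagger\hat M(\vartheta A_x+C_x)$ and integrate over $x$. Using $[\hat M(A),\hat M(B)]=\hat N([A,B])$ and Eq. (10), we obtain

$$\vartheta H_0+\hat N(\epsilon)\ge-2\chi/\vartheta,\qquad \vartheta>0 . \tag{25}$$

The paired state has $\langle\hat N(\epsilon)\rangle=0$. For every shell and even $N$ we therefore have

$$-2\chi\le E(N)\le0 .$$

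For odd $N$, optimizing $\vartheta$ and using Eq. (24) gives $\Delta(N)\ge\Delta_--\sqrt{8\chi\Delta_-}$ whenever the right side is positive.

Taking $\vartheta=1/2$ shows that any even ground state of $H$ has $\langle H_0\rangle\le8\chi$. Also $\eta_+\eta_-=(N-v)(2d-N-v+2)/4$. For $n\ge n_0$, Eqs. (4) and (6) then imply

$$\frac{\langle v\rangle}d\le\frac{64\sigma^2}{G^2},\qquad \langle\eta_+\eta_-\rangle\ge\frac{N(2d-N+2)}4-32\,d(d+1)\frac{\sigma^2}{G^2}. \tag{26}$$

Near half filling, a finite fraction of the atoms in the shell thus condenses into the superpair whenever $\sigma\le G/12$, with no upper limit on the particle number.

In an experiment, Eq. (5) predicts an odd-even staggering that is constant across the shell. Equation (6) predicts an $L=2$ level whose energy is also independent of filling, and well below the value $2G$ of the constant-pairing seniority model. These large-shell statements require the correcting potential (3), since in a purely harmonic trap $\sigma/G$ grows in proportion to $n$ [2]. We have not computed $n_0$. Stability of the gap has been shown only when $\sigma$ is a small multiple of $G/n$, a stronger condition than the one needed for the condensate. Pairing between shells is of higher order in $g$ and has not been included.

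To summarize, we have determined the low-lying many-body spectrum of the degenerate three-dimensional shell with contact attraction. In large shells the energy grows at least linearly with seniority, so the odd and even gaps at every filling reduce exactly to one- and two-particle eigenvalues. The odd-even gap tends to $15G/16$, and the even gap belongs to a quadrupole mode between $1.05G$ and $1.22G$. More than half of the supergap is guaranteed in every shell, and a weak anharmonic correction extends superpairing to arbitrarily many atoms.

---

[1] L. Bayha *et al.*, Nature **587**, 583 (2020); S. Brandstetter *et al.*, arXiv:2607.20412.

[2] H. Heiselberg and B. Mottelson, Phys. Rev. Lett. **88**, 190401 (2002).

[3] G. M. Bruun and H. Heiselberg, Phys. Rev. A **65**, 053407 (2002).

[4] H. Heiselberg, Phys. Rev. A **68**, 053616 (2003).

[5] M. Ögren and H. Heiselberg, arXiv:0704.0385.

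[6] A. K. Kerman, Ann. Phys. (N.Y.) **12**, 300 (1961).

[7] M. Tovmasyan, S. Peotta, P. Törmä and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).

[8] J. Herzog-Arbeitman *et al.*, arXiv:2209.00007.

[9] Suppose the complex Lie algebra contains $gl(\mathcal E)$ for a proper nonzero subspace $\mathcal E$ spanned by real vectors. The range of one $A_x$ starts the induction. For $x\neq0$ the vectors $(\psi_i(x))_i$ are nonzero, form a connected set, and span the shell. So one of them is $z+z'$ with $0\ne z\in\mathcal E$ and $0\neq z'\perp\mathcal E$. Commuting its $A_x$ once and twice with the projector on $\mathcal E$ produces $zz'^T$ and $z'z^T$. Together with $gl(\mathcal E)$ these generate $gl(\mathcal E\oplus\mathbb Cz')$.

[10] One has $2\pi p_n=\mathcal K(r,r)+(-1)^n\mathcal K(r,-r)$, with $\mathcal K(r,r')=\sum_{j\le n}h_j(r)h_j(r')$. Mehler's formula gives $\mathcal K(r,r)\le C\sqrt n$. The Christoffel–Darboux and Plancherel–Rotach formulas give $\pi\mathcal K(r,r)/\sqrt{2n}\to(1-t)_+^{1/2}$ and $\mathcal K(r,-r)=o(\sqrt n)$, locally uniformly for $t\ne0,1$. See G. Szegő, *Orthogonal Polynomials*, Theorem 8.22.9.

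[11] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Ch. V.

[12] Use $\kappa P_k^{(1,0)}=\sum_{i\le k}(2i+1)P_i$ and
$$\int_0^1P_i(2z^2-1)P_{2m}(z)\,dz=(-1)^{i-m}\frac{c_mc_{i-m}}{S_{i+m}}\qquad(i\ge m).$$
The integral vanishes for $i<m$. It is the Jacobi connection formula (NIST DLMF, §18.18) applied to $P_{2m}(z)=P_m^{(0,-1/2)}(2z^2-1)$.

[13] Put $s=y^2/4n$ and $j=nz$. Up to sign, $nq_k(j)\to\sqrt{2\kappa}\,P_k^{(0,1)}(1-2z)$. Also $L_j(s)\to J_0(y\sqrt z)$, uniformly for bounded $y$. The Hankel transform
$$\int_0^1(1-z)P_k^{(0,1)}(1-2z)J_0(y\sqrt z)\,dz=\frac{4\kappa J_{2\kappa}(y)}{y^2}$$
gives the limit of $Rq_k/n$. The region $y>y_0$ contributes at most $2\sqrt{\kappa\kappa'}/y_0$ to $|F_{kk'}|$, because $R^\dagger sR\,q_k=\kappa^2q_k$. Hence $F_{kk'}\to\pm8\kappa\kappa'\int_0^\infty J_{2\kappa}J_{2\kappa'}\,y^{-2}dy$. The Weber–Schafheitlin integral (NIST DLMF, §10.22) yields Eq. (17).

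[14] J. P. Elliott, Proc. R. Soc. London A **245**, 128 (1958).

[15] M. R. Christiansen, arXiv:2305.00834, Theorem 1. The anticommutator argument is traced there to Bell (1962).

[16] M. B. Hastings and R. O'Donnell, arXiv:2110.10701, Theorem 5.3.
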